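\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\induce}[2]{#1\langle #2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Decomposing Semicomplete Compositions and Tournaments into $k$ Strong Spanning Subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf strong $k$-decomposition} of a digraph is a partition of its arcs into $k$ strong spanning subdigraphs. Bang-Jensen, Gutin and Yeo determined the semicomplete compositions that have a strong $2$-decomposition. We treat every $k$. We prove that a $k$-arc-strong semicomplete composition of order $n\ge 10^5k^4$ has a strong $k$-decomposition whenever more than $k/2$ vertices lie outside its largest part. The last condition cannot be omitted. If at least $2k-1$ vertices lie outside the largest part, then $n\ge 10^5k$ suffices. This proves the conjecture of Bang-Jensen and Yeo that, for each $k$, all but finitely many $k$-arc-strong semicomplete digraphs have a strong $k$-decomposition. We also show that there is an absolute constant $n_0$ such that, for all $k$, every $k$-arc-strong tournament of order at least $n_0$ has a strong $k$-decomposition. Hence the Bang-Jensen--Yeo generalization of Kelly's conjecture holds for all but finitely many tournaments.
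\vspace{0.3cm}\\
{\bf Keywords:} strong spanning subdigraph; arc decomposition; digraph composition; tournament; Kelly's conjecture.
\vspace{0.3cm}\\
{\bf AMS subject classification (2020):} 05C20, 05C40, 05C70, 05C76.
\end{abstract}

\section{Introduction}

Terminology that is not explained below follows \cite{book}. Digraphs have no loops or parallel arcs, directed multigraphs may have parallel arcs, and an {\bf oriented graph} is a digraph without 2-cycles. A digraph is {\bf $k$-arc-strong} if it stays strong after the deletion of any set of fewer than $k$ arcs. A {\bf strong $k$-decomposition} of $D=(V,A)$ is a partition $A_1,\dots,A_k$ of $A$ such that every $(V,A_c)$ is strong. Only $k$-arc-strong digraphs can have one.

A digraph is {\bf semicomplete} if every two of its vertices are adjacent. Given a digraph $T$ on vertices $u_1,\dots,u_t$, where $t\ge2$, and disjoint digraphs $H_1,\dots,H_t$, the {\bf composition} $T[H_1,\dots,H_t]$ arises from the union of the {\bf parts} $H_i$ by adding all arcs from $H_i$ to $H_j$ whenever $u_iu_j\in A(T)$. It is a {\bf semicomplete composition} if $T$ is semicomplete.

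Bang-Jensen and Yeo \cite{BY} showed that exactly one 2-arc-strong semicomplete digraph has no strong 2-decomposition, namely the square $S_4$ of the directed 4-cycle. Bang-Jensen, Gutin and Yeo extended this to compositions. Below, $\overrightarrow{C}_r$ and $\overrightarrow{P}_r$ are the directed cycle and path of order $r$, and $\overline{K}_r$ is the arcless digraph of order $r$.

\begin{thm}\label{BGY}\cite{BGY}
The only 2-arc-strong semicomplete compositions without a strong 2-decomposition are $S_4$, $\overrightarrow{C}_3[\overline{K}_2,\overline{K}_2,\overline{K}_2]$, $\overrightarrow{C}_3[\overline{K}_2,\overline{K}_2,\overrightarrow{P}_2]$ and $\overrightarrow{C}_3[\overline{K}_2,\overline{K}_2,\overline{K}_3]$.
\end{thm}

For $k\ge3$, Sun, Gutin and Zhang \cite{SGZ} found a strong $k$-decomposition of every strong semicomplete composition whose parts all have at least $k$ vertices. When all parts are single vertices, the problem is the subject of two conjectures.

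\begin{conj}\label{conjS}\cite{BY}
For each $k$, only finitely many $k$-arc-strong semicomplete digraphs have no strong $k$-decomposition.
\end{conj}

\begin{conj}\label{conjT}\cite{BY}
Every $k$-arc-strong tournament has a strong $k$-decomposition.
\end{conj}

For order $2k+1$, Conjecture \ref{conjT} is Kelly's conjecture on Hamilton decompositions of regular tournaments, which K\"uhn and Osthus \cite{KO} proved for large $k$. In \cite{BY}, Conjecture \ref{conjT} was verified when the minimum semidegree $\delta^0$ is at least $37k$, and when some cut with at least two vertices on each side has exactly $k$ arcs in one direction. The closest result to ours is a recent theorem of Zhou, Bang-Jensen and Gao, who also bound the sizes of the subdigraphs.

\begin{thm}\label{ZBG}\cite{ZBG}
For all $k\ge2$ and $\ell\ge0$ there is an $N(k,\ell)$ with the following property. Let $D$ be a $k$-arc-strong digraph of order at least $N(k,\ell)$ in which each vertex has at most $\ell$ non-neighbours. If $D$ is oriented or $\delta^0(D)\ge 2k+\ell$, then $D$ has a strong $k$-decomposition.
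\end{thm}

The value of $N(k,\ell)$ in \cite{ZBG} is at least doubly exponential in $k$, and the degree condition leaves Conjecture \ref{conjS} open. Our first result is a counterpart of Theorem \ref{BGY} for every $k$.

\begin{thm}\label{mainC}
Let $D=T[H_1,\dots,H_t]$ be a semicomplete composition of order $n$, and let $m=n-\max_i|V(H_i)|$. Assume one of the following.
\begin{description}
\item[(a)] $n\ge10^5k$, and either $m\ge 2k-1$ or no $H_i$ has an arc.
\item[(b)] $n\ge10^5k^4$ and $m>k/2$.
\end{description}
Then $D$ has a strong $k$-decomposition if and only if it is $k$-arc-strong.
\end{thm}

Part (a) proves Conjecture \ref{conjS}, with a linear bound on the order of the exceptions. The condition $m>k/2$ is mild. In a $k$-arc-strong composition it can fail only if the largest part is joined by 2-cycles to all other vertices, so it always holds when $T$ is a tournament. It cannot be omitted: unlike for $k=2$, there are infinitely many exceptions for $k=3$ and for $k=5$, and the case $m=1$ contains the directed linear arboricity problem (Proposition \ref{la}).

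A digraph is {\bf quasi-transitive} if the ends of every path of length two are adjacent. Strong quasi-transitive digraphs are semicomplete compositions \cite{BH}, and for them no condition on $m$ is needed.

\begin{cor}\label{qt}
Every $k$-arc-strong quasi-transitive digraph of order at least $10^5k^4$ has a strong $k$-decomposition.
\end{cor}

Our second result has a threshold that does not depend on $k$. It applies to tournaments and, more generally, to semicomplete compositions with small parts and no 2-cycles.

\begin{thm}\label{mainT}
There are constants $\eps>0$ and $n_0$ such that the following holds for every $k$. If $D$ is a $k$-arc-strong oriented graph of order $n\ge n_0$ in which every vertex is adjacent to at least $(1-\eps)n$ vertices, then $D$ has a strong $k$-decomposition. In particular, Conjecture \ref{conjT} holds for all but finitely many tournaments.
\end{thm}

The proof of Theorem \ref{mainC} rests on a theorem of Schrijver, whose special case on bibranchings is used in \cite{ZBG}. The proof of Theorem \ref{mainT} also uses the main theorem of \cite{KO}, so it does not give a new proof of Kelly's conjecture for large tournaments.

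Section \ref{sec:term} collects our tools. Sections \ref{sec:small} and \ref{sec:large} deal with compositions whose parts are all small and with those that have a large part. In Section \ref{sec:main} we derive the results above. The derivation of Theorem \ref{mainT} relies on two technical theorems, which are proved in Sections \ref{sec:exp} and \ref{sec:cut}. Section \ref{sec:end} describes what remains open.

\section{Further Terminology, Notation and Results}\label{sec:term}

For vertex sets $X,Y$, not necessarily disjoint, $e(X,Y)$ is the number of arcs with tail in $X$ and head in $Y$. We put $d^-(X)=e(V\setminus X,X)$ and write $\induce{D}{X}$ for the subdigraph induced by $X$. A vertex {\bf reaches} a set if it has a path, possibly of length zero, to that set. We build decompositions by colouring arcs with colours from $[k]=\{1,\dots,k\}$. Arcs left uncoloured at the end may be put into any class.

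We use Edmonds' branching theorem in its form with root sets.

\begin{thm}\label{edm}\cite{Ed}
Let $D$ be a directed multigraph and $R_1,\dots,R_k\subseteq V(D)$. Suppose that $d^-(X)\ge|\{c: X\cap R_c=\emptyset\}|$ for all non-empty $X\subseteq V(D)$. Then the arcs can be coloured so that, for each $c\in[k]$, every vertex is reachable from $R_c$ in colour $c$.
\end{thm}

The next theorem is stated in \cite{Sch} for acyclic $D_0$. The general case follows by contracting the strong components of $D_0$.

\begin{thm}\label{sch}\cite{Sch}
Let $D_0$ and $D$ be directed multigraphs on $V$ such that, in $D_0$, every initial strong component reaches every terminal strong component. Suppose that every non-empty proper subset of $V$ entered by no arc of $D_0$ is entered by at least $k$ arcs of $D$. Then $A(D)$ can be split into $k$ classes, each of which forms a strong directed multigraph together with $D_0$.
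\end{thm}

\begin{thm}[K\H{o}nig, Gupta; see \cite{Sbook}]\label{kon}
A bipartite multigraph of maximum degree at most $k$ has a proper $k$-edge-colouring. One of minimum degree at least $k$ has a $k$-edge-colouring in which every vertex meets every colour.
\end{thm}

A digraph of order $n$ is a {\bf robust $(\nu,\tau)$-outexpander} if, for every vertex set $X$ with $\tau n\le|X|\le(1-\tau)n$, at least $|X|+\nu n$ vertices have at least $\nu n$ in-neighbours in $X$.

\begin{thm}\label{ko}\cite{KO}
For every $\alpha>0$ there is a $\tau>0$ such that, for every $\nu>0$ and all sufficiently large $n$, every regular robust $(\nu,\tau)$-outexpander of order $n$ and degree at least $\alpha n$ decomposes into Hamilton cycles.
\end{thm}

The idea of the following lemma is due to Eswaran and Tarjan \cite{ET}.

\begin{lem}\label{links}
Let $F$ be a non-empty digraph and let $P,Q\subseteq V(F)$ be such that every vertex reaches $P$ and is reachable from $Q$. Then there is a set of pairs $(p,q)\in P\times Q$, called {\bf links}, with distinct first entries and distinct second entries, that has the following property. A digraph $F'\supseteq F$ is strong provided that, in $F'$, every vertex reaches $Q$, every vertex is reachable from $P$, and $p$ reaches $q$ for every link $(p,q)$.
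\end{lem}

\begin{pf}
Take a maximal family of vertex-disjoint paths from $Q$ to $P$ in $F$. Let the $i$th path run from $q_i$ to $p_i$, and let the links be the pairs $(p_i,q_{i+1})$, with indices taken cyclically. All paths of the family lie in one strong component $K$ of $F'$. By maximality, every path from $Q$ to $P$ in $F$ meets $K$. So every vertex of $Q$ reaches $K$ and every vertex of $P$ is reachable from $K$. Hence $F'$ is strong.
\end{pf}

\section{Semicomplete Compositions with Small Parts}\label{sec:small}

Here we use only that each vertex has few non-neighbours. In particular, the next lemma removes the degree condition from Theorem \ref{ZBG}.

\begin{lem}\label{small}
Let $D$ be a $k$-arc-strong digraph of order $n\ge10^5k$ in which every vertex is adjacent to at least $0.999n$ vertices. Then $D$ has a strong $k$-decomposition.
\end{lem}

\begin{pf}
We will colour some arcs so that the uncoloured ones still form a $k$-arc-strong digraph, and so that the connections present in all $k$ colours can serve as $D_0$ in Theorem \ref{sch}.

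By Theorem \ref{edm}, $D$ has $k$ arc-disjoint out-branchings and $k$ arc-disjoint in-branchings with a common root. Their union $D_1$ is $k$-arc-strong. Form $G$ from $D$ by deleting one arc of each 2-cycle and all arcs of $D_1$. We will delete the arcs of $8k$ more trees from $G$. Put $g=n/800$. At all times, every vertex set $Y$ spans at least
\[
|Y|(|Y|-n/1000)/2-10k|Y|\ \ge\ |Y|(|Y|-g)/2
\]
arcs of $G$. Hence the following statement, and its analogue for out-neighbours, always hold in $G$.
\begin{itemize}
\item[$(*)$] Every non-empty set $Y$ contains a vertex with at least $(|Y|-g)/2$ in-neighbours in $Y$. Consequently, fewer than $2d+g$ vertices of a set $U$ have fewer than $d$ in-neighbours in $U$.
\end{itemize}

\head{Claim 1.} If $x$ dominates $U$ in $G$, then $\induce{G}{U\cup\{x\}}$ contains $k$ arc-disjoint out-trees rooted at $x$ such that all but at most $0.0115n$ vertices of $U$ lie in all of them.

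\head{Proof of Claim 1:} We grow the trees one after another and delete their arcs from $G$. Each tree will use at most 19 arcs at $x$. Let $Y$ be the set of vertices of $U$ not yet in the current tree, and suppose that $|Y|\ge n/200$. Apply $(*)$ to the vertices of $Y$ that $x$ still dominates. One of them, say $y$, has at least $(|Y|-19k-g)/2\ge|Y|/4$ out-neighbours in $Y$. Add $xy$ and the arcs from $y$ to $Y$ to the tree. Since $(3/4)^{19}<1/200$, after at most 19 such steps we have $|Y|<n/200$. Now attach every vertex of $Y$ that has an in-neighbour in $U\setminus Y$.

A tree uses at most one arc entering each vertex. So a vertex that initially had at least $n/200+k$ in-neighbours in $U$ lies in all $k$ trees. By $(*)$ there are fewer than $2(n/200+k)+g<0.0115n$ other vertices in $U$. This proves Claim 1.

\medskip
By $(*)$, some vertex $z$ has in- and out-degree at least $n/5$ in $G$. Again by $(*)$, some $x\in N_G^-(z)$ dominates two disjoint sets $U_1,U_2\subseteq N_G^-(z)$, and some $y\in N^+_G(z)$ is dominated by two disjoint sets $U_3,U_4\subseteq N_G^+(z)$, where all $|U_i|\ge0.049n$. Use Claim 1 and its dual to find $k$ out-trees from $x$ and $k$ in-trees to $z$ on each of $U_1,U_2$, and $k$ out-trees from $z$ and $k$ in-trees to $y$ on each of $U_3,U_4$. In each of these eight families, give the $c$th tree colour $c$.

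Let $U_i'$ be the set of vertices of $U_i$ that lie in all $2k$ trees built on $U_i$, so that $|U_i'|\ge0.026n$. Put $X=U_1'\cup U_2'$ and $Y=U_3'\cup U_4'$. In every colour, each vertex of $X$ is reachable from $x$ and reaches $z$, and each vertex of $Y$ is reachable from $z$ and reaches $y$. No arc of $D_1$ is coloured.

\head{Claim 2.} For every $v\notin X\cup Y\cup\{x,y,z\}$ and each $Z\in\{X,Y\}$, we can give distinct colours either to $k$ arcs from $v$ to $Z$ or to $k$ arcs from $Z$ to $v$, in such a way that the uncoloured arcs still form a $k$-arc-strong digraph.

\head{Proof of Claim 2:} We treat the pairs $(v,Z)$ in turn. Let $Z=X$, say. We have $v\notin U_i$ for some $i\in\{1,2\}$, and then no arc between $v$ and $U_i'$ has been coloured. There are at least $0.025n$ such arcs, and by symmetry we may assume that at least $0.012n$ of them leave $v$. We colour $k$ of these one at a time. Let $N$ be the set of heads of those not yet coloured. As $|N|\ge2k+g$, by $(*)$ some $w\in N$ has $k$ in-neighbours in $\induce{G}{N}$. So there are $k$ arc-disjoint uncoloured $(v,w)$-paths of length two. Each of them enters every set that $vw$ enters, so we may colour $vw$. This proves Claim 2.

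\medskip
Let $D_0$ have an arc $uv$ whenever $u\neq v$ and $u$ reaches $v$ in every colour. Consider a vertex $v$ as in Claim 2. If we coloured arcs from $v$ to $X$, then $v$ reaches $z$ in $D_0$. If we coloured arcs from $Y$ to $v$, then $z$ reaches $v$. Otherwise $x$ reaches $v$ and $v$ reaches $y$. Thus every vertex of $D_0$ reaches $z$ or is reachable from $x$. As $x$ reaches $z$, every initial strong component of $D_0$ reaches $z$. Dually, $z$ reaches every terminal strong component. Applying Theorem \ref{sch} to $D_0$ and the uncoloured arcs completes the colouring.
\end{pf}

\section{Semicomplete Compositions Containing a Large Part}\label{sec:large}

\begin{lem}\label{large}
Let $H$ be the vertex set of a part of a $k$-arc-strong semicomplete composition $D$. Suppose that each vertex of $H$ has $a$ out-neighbours and $b$ in-neighbours outside $H$. Then $D$ has a strong $k$-decomposition in each of the following cases.
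\begin{description}
\item[(i)] $\max\{a,b\}\ge k$ and $|H|\ge100k$.
\item[(ii)] $\max\{a,b\}<k<a+b$ and $|H|\ge100k^4$.
\end{description}
\end{lem}

\begin{pf}
Let $W=V(D)\setminus H$, and let $W^+$ and $W^-$ be the sets of out- and in-neighbours of $H$ in $W$. Then $W=W^+\cup W^-$, $|W^+|=a\ge1$ and $|W^-|=b\ge1$.

Contract $H$ to a vertex $z$ and let $D_0$ consist of the arcs at $z$. Every vertex of $W$ is adjacent to $z$, so Theorem \ref{sch} applies to $D_0$ and the arcs inside $W$. It colours these arcs so that, in each colour, every vertex of $W$ reaches $W^-$ and is reachable from $W^+$.

For each colour $c$, apply Lemma \ref{links} with $P=W^-$ and $Q=W^+$. The {\bf requests} of colour $c$ are the links $(y,x)$, a pair $(y,*)$ for each $y\in W^-$ that is the first entry of no link, and a pair $(*,x)$ for each $x\in W^+$ that is the second entry of no link. We {\bf serve} a request by choosing a $(u,v)$-path of colour $c$ in $H$, possibly with $u=v$, and giving colour $c$ to $yu$ and $vx$ (to just one of them if the request contains $*$). By Lemma \ref{links}, it suffices to serve all requests and to make every vertex of $H$ reach $W$, and be reachable from $W$, in every colour.

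For $v\in H$, choose a set $O(v)$ of $\max\{k,a\}$ arcs leaving $v$ that includes all arcs from $v$ to $W$. Likewise choose a set $I(v)$ of $\max\{k,b\}$ arcs entering $v$ that includes all arcs from $W$ to $v$. An arc $uv$ is {\bf common} if it lies in $O(u)\cap I(v)$.

We will first colour all common arcs and some arcs between $H$ and $W$, serving all requests. Let $R_c$ be the set of vertices of $H$ that then have an out-arc of colour $c$. These vertices will reach $W$ in colour $c$. For $X\subseteq H$ put $\mu(X)=|\{c:X\cap R_c=\emptyset\}|$. We will show that
\begin{equation}\label{cutH}
\mbox{every non-empty $X\subseteq H$ is left by at least $\mu(X)$ uncoloured arcs of }\textstyle\bigcup_vO(v).
\end{equation}
The dual statements hold by the same arguments. The two sides use disjoint sets of uncoloured arcs, so Theorem \ref{edm} and its dual, applied with $W$ contracted, then finish the proof.

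Call $v\in H$ {\bf full} if all arcs from $v$ to $W$ are coloured.

\head{Claim 1.} Let $v\in X\subseteq H$. If the coloured arcs of $O(v)$ have distinct colours and no arc of $O(v)$ ends at a full vertex of $X$, then $X$ satisfies (\ref{cutH}).

\head{Proof of Claim 1:} At most $k-\mu(X)$ arcs of $O(v)$ are coloured, so at least $\mu(X)$ are not. Each of these either leaves $X$ or ends at a vertex of $X$ that has an uncoloured arc to $W$. Their heads are distinct, and Claim 1 follows.

\head{Case 1:} (i) holds.

\medskip
There are no common arcs. We serve the requests greedily by single vertices. Requests whose second entry is in $W^+$ obey three rules:
\begin{itemize}
\item two of them with the same second entry get different vertices;
\item no vertex gets more than $\lceil a/2\rceil$ of them;
\item if $a<2k$, then two of them with the same colour get different vertices.
\end{itemize}
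There are $ka$ such requests, so each rule excludes at most $2k$ vertices. Requests whose first entry is in $W^-$ obey the three dual rules. As $|H|>12k$, all requests can be served.

If $a\ge2k$, then every vertex keeps $k$ uncoloured arcs to $W$, and (\ref{cutH}) holds. If $2\le a<2k$, then no vertex is full and Claim 1 applies. Let $a=1$. Then each colour appears on exactly one arc from $H$ to $W$, so if $X$ has $j$ full vertices, then $\mu(X)=k-j$. Claim 1, applied before any request is served, shows that at least $k$ arcs of $\bigcup_vO(v)$ leave $X$. Exactly $j$ of them are now coloured, so (\ref{cutH}) holds again.

\head{Case 2:} (ii) holds.

\medskip
Put $p=k-a$ and $q=k-b$. Then $p+q<k$, $q<a$ and $p<b$. The common arcs form a digraph $C$ on $H$ with out-degrees at most $p$ and in-degrees at most $q$.

\head{Claim 2.} The arcs of $C$ can be coloured so that each colour class consists of vertex-disjoint paths with at most $k+1$ vertices each.

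\head{Proof of Claim 2:} By symmetry let $p\ge q$. The underlying graph of $C$ has a proper vertex colouring $\varphi:H\to[k]$. Call $uv$ ascending if $\varphi(u)<\varphi(v)$, and descending otherwise. By Theorem \ref{kon}, split $A(C)$ into $p$ classes with in- and out-degrees at most one. From each class remove, simultaneously, every ascending arc whose tail has an in-arc in that class. The removed arcs have in- and out-degrees at most $q$, so they split into $q$ further such classes. In each of the first $p$ classes, every arc that has a predecessor is descending. In the other $q$ classes, every arc is ascending. This proves Claim 2.

\medskip
Counting paths of length zero, each colour now partitions $H$ into at least $|H|/(k+1)$ paths. Serve the requests one at a time, each by one of these paths in its own colour. We require that the last vertex of the chosen path is neither an earlier chosen last vertex $v$ nor the head of an arc of $O(v)$ for such a $v$. We impose the dual condition on first vertices. There are fewer than $2k^2$ requests, and each earlier request excludes at most $(p+1)+(q+1)\le k+1$ paths. Since $|H|>2k^2(k+1)^2$, a suitable path always exists.

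Next, for each path of positive length in these partitions, give its colour to an arc from its last vertex to $W$ and to an arc from $W$ to its first vertex, where this has not been done already. A vertex ends at most $q<a$ such paths and is a chosen last vertex at most once. So there are enough arcs to $W$, and only chosen last vertices can become full. The same argument applies to arcs from $W$.

The coloured arcs of each $O(v)$ have distinct colours. If $X$ has no full vertex, apply Claim 1 to any $v\in X$. Otherwise apply it to the full vertex of $X$ that was chosen first. This proves (\ref{cutH}) and the lemma.
\end{pf}

\section{Main Results}\label{sec:main}

\begin{pf}[Proof of Theorem \ref{mainC}]
Let $D$ be $k$-arc-strong and let $H$ be the vertex set of a largest part. If $|H|\le n/1000$, then Lemma \ref{small} applies. So let $|H|>n/1000$ and use the notation of Lemma \ref{large}.

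Under (a), either $a+b\ge m\ge2k-1$, or $H$ is independent and $a,b\ge k$. So Lemma \ref{large}(i) applies. Under (b) it suffices to show that $a+b>k$. If $W^+=W^-=W$, then $a+b=2m>k$. Otherwise some vertex of $W$ has all its in-neighbours or all its out-neighbours in $W$, and hence $a+b\ge m>k$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{qt}]
Write the digraph as a semicomplete composition \cite{BH}. If $m\le k/2$, then by the last proof the largest part is joined by 2-cycles to another vertex. By quasi-transitivity this part is semicomplete, so we may split it into single vertices. Thus we may assume that $m>k/2$, and Theorem \ref{mainC}(b) applies.
\end{pf}

For Theorem \ref{mainT} it remains to consider $k$ linear in $n$. We write $x\ll y$ to mean that $x$ is chosen sufficiently small in terms of $y$. For $0<\xi\le1/2$, a digraph of order $n$ is a {\bf $\xi$-expander} if
\[
e(X,Y)\ge\xi|X||Y|\quad\mbox{whenever}\quad|X|+|Y|\ge(1-\xi)n .
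\]
Such a digraph has $\delta^0\ge\xi n$. Conversely, when the degrees are linear only large sets need to be checked.

\begin{lem}\label{test}
Let $G$ have order $n$, let $\delta^0(G)\ge\alpha n$ and let $\xi\le\alpha/4$. If $e(X,Y)\ge\xi n^2$ whenever $|X|,|Y|\ge\alpha n/4$ and $|X|+|Y|\ge(1-\xi)n$, then $G$ is a $\xi$-expander.
\end{lem}

\begin{pf}
If $|X|+|Y|\ge(1-\xi)n$ and $|X|<\alpha n/4$, then $Y$ misses fewer than $\alpha n/2$ vertices, so $e(X,Y)\ge|X|\alpha n/2$. The case of small $Y$ is symmetric.
\end{pf}

Our two technical results are as follows.

\begin{thm}\label{expT}
Let $1/n\ll\xi$. Every $\xi$-expander $D$ of order $n$ with $\delta^0(D)\ge k$ has a strong $k$-decomposition.
\end{thm}

\begin{thm}\label{cutT}
Let $1/n\ll\nu\ll\alpha\le1/10$ and $k\ge\alpha n$. Let $D$ be a $k$-arc-strong oriented graph of order $n$ in which every vertex is adjacent to at least $(1-\nu)n$ vertices. Suppose that $V(D)$ has a partition $(L,R)$ with $|L|,|R|\ge\alpha n/8$ and $e(R,L)\le\nu n^2$. Then $D$ has a strong $k$-decomposition.
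\end{thm}

\begin{pf}[Proof of Theorem \ref{mainT}]
Let $1/n_0\ll\eps\ll\nu\ll\alpha=10^{-5}$. By Lemma \ref{small} we may assume that $k\ge\alpha n$, and by Theorem \ref{expT} that $D$ is not an $\eps$-expander. Lemma \ref{test} gives sets $X,Y$ of size at least $\alpha n/4$ with $|X|+|Y|\ge(1-\eps)n$ and $e(X,Y)<\eps n^2$. With $x=|X\cap Y|$ we have $x(x-\eps n)/2\le e(X,Y)$, so $x\le2\sqrt\eps\,n$. Hence at most $3\sqrt\eps\,n$ vertices lie outside $X\cup Y$. Put $R=X$ and $L=V(D)\setminus X$. Then $|L|,|R|\ge\alpha n/8$ and $e(R,L)\le4\sqrt\eps\,n^2$, so Theorem \ref{cutT} applies.
\end{pf}

\section{Proof of Theorem \ref{expT}}\label{sec:exp}

We will remove strong spanning subdigraphs until Theorem \ref{ko} can supply the remaining ones. The first lemma adapts standard facts on robust outexpanders (see for instance \cite{DeB,KO}) to our definition.

Call a vertex set $Z$ {\bf $\xi$-good} in $G$ if $\induce{G}{Z}$ is a $\xi$-expander and every vertex of $G$ has at least $\xi|Z|$ in-neighbours and at least $\xi|Z|$ out-neighbours in $Z$.

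\begin{lem}\label{facts}
Let $1/n\ll\xi'\ll\xi$ and let $G=(V,A)$ be a $\xi$-expander of order $n$.
\begin{description}
\item[(i)] Deleting at most $\xi n/8$ vertices, and at most $\xi n/8$ arcs into and out of each vertex, leaves a $\xi/2$-expander.
\item[(ii)] Let $d\le\xi n/4$. If $f^+,f^-:V\to[(1-\xi)d,d]$ are integer-valued and have equal sums, then $G$ has a spanning subdigraph with out-degrees $f^+$ and in-degrees $f^-$.
\item[(iii)] $G$ contains a spanning $\lfloor\xi n/8\rfloor$-regular $\xi'$-expander.
\item[(iv)] If $G$ is regular, then it decomposes into Hamilton cycles.
\item[(v)] For all distinct $x,y\in V$, there is an $(x,y)$-path with at most $1/\xi+2$ vertices, and there is a Hamilton $(x,y)$-path.
\item[(vi)] Fix $\rho>0$ and put each vertex into $Z$ independently with probability $\rho$. Then $Z$ is $\xi'$-good with probability $1-o(1)$ as $n\to\infty$.
\end{description}
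\end{lem}

\begin{pf}
Note that $|X|+|Y|\ge(1-\xi)n$ implies $|X||Y|\ge\min\{|X|,|Y|\}\,n/4$. For such sets, the arc deletions in (i) decrease $e(X,Y)$ by at most $\xi|X||Y|/2$. Since $(1-\xi/2)(1-\xi/8)\ge1-\xi$, (i) follows.

(ii) By the max-flow min-cut theorem, we need $e(X,Y)\ge f^+(X)-f^-(V\setminus Y)$ for all $X,Y$. The right side equals $f^-(Y)-f^+(V\setminus X)$, so it is at most $d\min\{|X|,|Y|\}$. This settles the case $|X|+|Y|\ge(1-\xi)n$. In the other case, $f^-(V\setminus Y)\ge d(|V\setminus Y|-\xi n)\ge d|X|\ge f^+(X)$.

(iii) Keep each arc independently with probability $p=\xi^2/64$. By Chernoff's bound, some outcome $J$ has all in- and out-degrees between $p\xi n/2$ and $2pn$, and satisfies $e_J(X,Y)\ge p\,e_G(X,Y)-n^{5/3}$ for all $X,Y$. By Lemma \ref{test}, $J$ is a $\xi'$-expander. By (i) and (ii), we can add arcs of $G-A(J)$ to raise all degrees to $\lfloor\xi n/8\rfloor$.

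(iv) Let $\tau n\le|X|\le(1-\tau)n$, and let $Y$ be the set of vertices with fewer than $\xi\tau n$ in-neighbours in $X$. If $Y\neq\emptyset$, then $e(X,Y)<\xi|X||Y|$, so $|V\setminus Y|>|X|+\xi n$. Hence $G$ is a robust $(\xi\tau,\tau)$-outexpander for every $\tau$, and Theorem \ref{ko} applies.

(v) In the same way, for non-empty $X$, at least $\min\{n,|X|+\xi n\}$ vertices have an in-neighbour in $X$. This gives the short path. Next replace $x$ and $y$ by one vertex with the out-neighbours of $x$ and the in-neighbours of $y$. Each pair of vertex sets in the new digraph corresponds to a pair of the same sizes in $G$ with at most one more arc. So the new digraph is a $\xi/2$-expander, and by (iii) and (iv) it has a Hamilton cycle.

(vi) Let $\gamma\ll\rho,\xi$. The weak regularity lemma \cite{FK} gives a partition of $V$ into a bounded number of sets $V_i$, and bounded reals $d_{ij}$, such that $e(X,Y)$ is within $\gamma n^2$ of $\sum_{i,j}d_{ij}|X\cap V_i||Y\cap V_j|$ for all $X,Y$. With probability $1-o(1)$, the set $Z$ contains a $\rho$-fraction, up to $o(n)$, of every $V_i$ and of every in- and out-neighbourhood. Then every vertex has at least $\xi|Z|/2$ in- and out-neighbours in $Z$.

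Let $X,Y\subseteq Z$ with $|X|+|Y|\ge(1-\xi/2)|Z|$. Choose $X'\subseteq V$ with $|X'\cap V_i|=|X\cap V_i|/\rho+o(n)$ for all $i$, and choose $Y'$ likewise. Then $|X'|+|Y'|\ge(1-\xi)n$, so
\[
e(X,Y)\ge\rho^2e(X',Y')-3\gamma n^2\ge\xi|X||Y|-4\gamma n^2 .
\]
By Lemma \ref{test}, $\induce{G}{Z}$ is a $(\xi^3/128)$-expander.
\end{pf}

\begin{lem}\label{complete}
Let $Z$ be $\xi$-good in a digraph $J$ on $V$, where $1/|Z|\ll\xi$. Let $F$ be a non-empty digraph on $V\setminus Z$, and let $P,Q\subseteq V\setminus Z$ satisfy $|P|=|Q|\le\xi^2|Z|/24$. Suppose that every vertex of $F$ reaches $P$ and is reachable from $Q$ in $F$. Then $F$ can be extended to a strong digraph on $V$ by arcs of $J$ such that exactly one of them leaves each vertex of $P\cup Z$, exactly one enters each vertex of $Q\cup Z$, and none leaves or enters any other vertex, respectively.
\end{lem}

\begin{pf}
Extend the links of Lemma \ref{links} to a bijection from $P$ to $Q$. For each pair $(p,q)$ of this bijection in turn, choose distinct unused vertices $p',q'\in Z$ with $pp',q'q\in A(J)$. Join $p'$ to $q'$ by a path on at most $3/\xi$ unused vertices of $Z$. For the last pair, use instead a path through all unused vertices of $Z$. At most $\xi|Z|/8$ vertices are used before the last step, so these paths exist by Lemma \ref{facts}(i) and (v). The result is strong by Lemma \ref{links}.
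\end{pf}

The next lemma absorbs a sparse set of arcs in small portions, as is done with path systems in \cite{KO}.

\begin{lem}\label{near}
Let $1/n\ll\eta\ll\xi$. Let $D$ have order $n$ and $\delta^0(D)\ge k$. If $D$ contains a spanning $\xi$-expander $J$ whose in- and out-degrees all lie within $\eta n$ of $k$, then $D$ has a strong $k$-decomposition.
\end{lem}

\begin{pf}
Let $\eta\ll\kappa\ll\xi$ and $d=\lfloor\sqrt\eta\,n\rfloor$. By Lemma \ref{facts}(ii) we can delete from $J$ a subdigraph with degrees $d_J^\pm(v)-(k-d)$. This leaves a $(k-d)$-regular digraph $J'$. For each $v$, choose a set $O(v)$ of $d$ out-arcs and a set $I(v)$ of $d$ in-arcs of $v$ in $D-A(J')$.

Take a bijection from $\bigcup_vO(v)$ to $\bigcup_vI(v)$ that fixes every arc lying in both unions. It consists of $dn$ pairs $(e,e')$. Fix an ordering of the vertices, and divide the pairs into four types according to whether $e$ and $e'$ go forwards or backwards. A {\bf batch} is a non-empty set of at most $\kappa n$ pairs of one type in which the first arcs have distinct tails and the second arcs have distinct heads. Greedily partition the pairs into $b\le4(2d+dn/\lfloor\kappa n\rfloor)\le\kappa n$ batches.

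Treat the batches in turn. Let $F$ be the digraph formed by the arcs of a batch and their ends, and let $Z=V(D)\setminus V(F)$. Let $P$ consist of the vertices of $F$ that are not tails of first arcs, and $Q$ of those that are not heads of second arcs. Then $|P|=|Q|\le|V(F)|\le4\kappa n$. Since the batch has one type, every vertex of $F$ reaches $P$ and is reachable from $Q$. Extend $F$ by Lemma \ref{complete}, and delete the added arcs from $J'$. This is possible because $J'$ always differs from $J$ by at most $2\kappa n$ arcs into and out of each vertex, so that $Z$ is $\xi/2$-good in $J'$.

We obtain $b$ arc-disjoint strong spanning subdigraphs. Every vertex loses exactly $b-d$ out-arcs and $b-d$ in-arcs of $J'$. What remains of $J'$ is a $(k-b)$-regular $\xi/2$-expander, and Lemma \ref{facts}(iv) gives the other $k-b$ subdigraphs.
\end{pf}

\begin{pf}[Proof of Theorem \ref{expT}]
We may assume that $k=\delta^0(D)\ge\xi n$. Choose constants
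\[
1/n\ll1/g\ll1/q\ll\eps\ll\xi_2\ll\xi_1\ll\xi,
\]
where $q$ is an integer and $g$ is a prime.

\head{Case 1:} $|A(D)|<(k+\eps n)n$.

\medskip
At most $\sqrt\eps\,n$ vertices $v$ have out-degree above $k+\sqrt\eps\,n$. Mark $d^+(v)-k$ out-arcs at each of them, do the same for in-degrees, and delete all marked arcs. Now all degrees lie within $\sqrt\eps\,n$ of $k$. At most $2\eps n^2$ arcs were deleted, so by Lemma \ref{test} we are left with a $\xi_1$-expander. Lemma \ref{near} applies.

\head{Case 2:} $|A(D)|\ge(k+\eps n)n$.

\medskip
Let $V^+$ and $V^-$ be the sets of vertices of out-degree, respectively in-degree, at least $k+\eps n/2$. Both have size at least $\eps n/2$. By Lemma \ref{facts}(iii), $D$ contains a spanning $r$-regular $\xi_1$-expander $J$ with $r=\lfloor\xi n/8\rfloor$. For each $v$, choose a set $O(v)$ of $k-r$ out-arcs and a set $I(v)$ of $k-r$ in-arcs of $v$ in $D-A(J)$. The {\bf surplus} out-arcs of $v$ are those in neither $J$ nor $O(v)$. Surplus in-arcs are defined dually.

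To avoid cycles we use a labelling from Alon's work on linear arboricity (see \cite{AS}). Choose $\pi:V(D)\to\mathbb Z_g$ at random, and call $\pi(v)-\pi(u)$ the {\bf difference} of the arc $uv$. By Chernoff's bound we may fix $\pi$ so that, up to $o(n)$, the labels are equally frequent, and the differences are equally frequent in each $O(v)$, in each $I(v)$, and among the surplus out-arcs and the surplus in-arcs of each vertex.

Let $g'=\lfloor(1-1/q)g\rfloor$. For $j\in[g']$, let $E_j$ be the set of arcs of $\bigcup_v(O(v)\cup I(v))$ that have difference $j$ and whose tail does not have label $j$. A cycle of arcs of difference $j$ visits every label, so $E_j$ is acyclic.

We proceed in stages $j=1,\dots,g'$, grouped into rounds of $q$ consecutive stages (the last round may be shorter). Arcs are deleted from $J$ as they are used. We will check that no vertex loses more than $4n/q$ out-arcs or in-arcs, so $J$ remains a $\xi_1/2$-expander.

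At the start of a round, partition the vertices at random into $q$ sets, and assign a different one, $Z_j$, to each stage $j$ of the round. By Lemma \ref{facts}(vi) and Chernoff's bound, we may assume that $Z_j$ is $\xi_2$-good in the current $J$, that $|Z_j|=n/q+o(n)$, and that $Z_j$ contains a $1/q$-fraction, up to $o(n)$, of the heads of each $O(v)\cap E_j$ and of the tails of each $I(v)\cap E_j$.

Consider stage $j$. Let $E_j'$ be the set of arcs of $E_j$ with no end in $Z_j$. There is an integer
\[
\Delta=(1-1/q)(k-r)/g+o(n),
\]
the same for all stages, such that each $O(v)$ and each $I(v)$ has at most $\Delta$ arcs in $E_j'$. For $v\notin Z_j$, the set $O(v)$ has $\Delta-o(n)$ such arcs unless $\pi(v)=j$, and so does $I(v)$ unless $\pi(v)=2j$. View the sets $O(v)$ and $I(v)$ as the vertices of a bipartite graph with edge set $E_j'$, giving a new second end to each arc that lies in only one of them. By Theorem \ref{kon}, $E_j'$ splits into $\Delta$ classes, each with at most one arc from every $O(v)$ and every $I(v)$.

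Regard a class as a digraph $F$ on $V(D)\setminus Z_j$. Let $P$ be the set of its vertices $v$ for which $F$ has no arc of $O(v)$, and define $Q$ likewise using $I(v)$. As $F$ is acyclic, every vertex reaches $P$ and is reachable from $Q$. The average of $|P|+|Q|$ over the classes is at most $3n/g$. Discard the at most $3\Delta/\sqrt g$ classes with $|P|+|Q|>n/\sqrt g$.

For each other class in turn, make $|P|=|Q|$ by adding vertices of $V^+\setminus Z_j$ to $P$ or vertices of $V^-\setminus Z_j$ to $Q$. There are at most $n^2/\sqrt g$ additions in the whole process, so we can ensure that no vertex is added more than $\eps n/(4q)$ times. Then extend $F$ to a strong spanning subdigraph by Lemma \ref{complete}. In one round a vertex loses at most $q\Delta\le qn/g$ out-arcs and as many in-arcs of $J$, so $Z_j$ stays $\xi_2/2$-good and the lemma applies.

A vertex $v$ loses an out-arc of $J$ only when it is in $Z_j$, is in $P$ from the start, or is added to $P$. It is in $Z_j$ for at most one stage per round. So these events occur at most $2n/q$, $\Delta+o(n)$ and $n/q$ times, respectively. The same holds for in-arcs, which confirms the bound $4n/q$.

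We have built $k'$ arc-disjoint strong spanning subdigraphs, where $(1-3/q)(k-r)\le k'\le k-r$. Let $D'$ consist of the unused arcs. Consider the $k$ out-arcs of $v$ that lie in $O(v)$ or in the original $J$. Each subdigraph uses one of them, or two if $v$ was added to $P$. If $v\in V^+$, then at least $\eps n/(4q)$ surplus out-arcs of $v$ have their difference outside $[g']$ and are unused. Together with the dual argument, this gives $\delta^0(D')\ge k-k'$. All degrees in what remains of $J$ lie within $7n/q$ of $k-k'$. By Lemma \ref{near}, $D'$ has a strong $(k-k')$-decomposition.
\end{pf}

\section{Proof of Theorem \ref{cutT}}\label{sec:cut}

For cuts with exactly $k$ arcs, one combines branchings on the two sides with a colouring of the arcs going the other way; see \cite{BY,ZBG}. Our cut may be much larger, so we first build in each colour a strong subdigraph that connects the two sides and contains all atypical vertices.

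Put $V=V(D)$, $\beta=\alpha^2/6$ and $\theta=\sqrt\nu$, and choose $\xi$ with $\theta\ll\xi\ll\beta$. Constants in $O(\cdot)$ may depend on $\beta$ and $\xi$ but not on $\theta$. Arcs from $R$ to $L$ are called {\bf backward}. A set $X$ is {\bf closed} if $|X|\ge\alpha n/8$ and $d^-(X)\le\xi n^2$. As $D$ is oriented, a closed set satisfies $k|X|\le|X|^2/2+\xi n^2$, and hence $|X|\ge1.9k$. In particular $|L|\ge1.9k$, and dually $|R|\ge1.9k$.

\head{Claim A.} There are disjoint non-empty sets $S,T\subseteq V$ such that $S$ has the following properties in $D$, and $T$ has them in the converse of $D$.
\begin{description}
\item[(S1)] Every vertex outside $S$ has in-degree at least $1.4k$.
\item[(S2)] Every $v\in S$ has at least $e(V\setminus S,\{v\})+\beta n$ out-neighbours in $S$.
\item[(S3)] Every $v\in S$ has at least $\beta n$ out-neighbours in each closed set.
\end{description}

\begin{pf}[Proof of Claim A]
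Let $d_1\le d_2\le\cdots$ be the in-degrees in $D$ of the vertices of a smallest closed set. Then $\sum_j(j-d_j)\ge-\xi n^2$. Since $d_j\ge k$, the terms with $j\le1.5k$ sum to at most $-0.37k^2$. So some $j>1.5k$ has $j-d_j\ge k^2/(3n)\ge2\beta n$. Let $S=\{v:d^-(v)\le j-2\beta n\}$. Then $|S|\ge j$ and (S1) holds.

If $v\in S$ and $|X|\ge j$, then the number of out-neighbours of $v$ in $X$ is at least
\[
j-\nu n-e(X,\{v\})\ \ge\ e(V\setminus X,\{v\})+\beta n .
\]
This gives (S2) and (S3). Define $T$ dually. A vertex of $S\cap T$ would be adjacent to at most $(|L|-2\beta n)+(|R|-2\beta n)<(1-\nu)n$ vertices, which is impossible.
\end{pf}

Let $U=V\setminus(S\cup T)$. We now colour some arcs in five steps.

\head{Step 1: paths from $T$ to $S$.} If $e(T,S)<k$, then by Menger's theorem there are $k-e(T,S)$ arc-disjoint paths from $T$ to $S$ whose interiors are non-empty and lie in $U$. Choose them with minimum total length and call them {\bf long}. If $e(T,S)\ge k$, there are no long paths.

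By minimality, the union of the long paths is acyclic. It has at most $2n^{3/2}$ arcs, by a standard count for acyclic flows (cf.\ \cite{KL}). Indeed, take a topological ordering. At most $n^{3/2}$ arcs advance by at most $\sqrt n$ places, and each path has at most $\sqrt n$ arcs that advance further.

Define a directed multigraph $D^*$ on $S\cup T\cup\{x,y\}$, where $x,y$ are new vertices. It contains $\induce{D}{S\cup T}$ and, for each long path, an arc joining its ends. Among the arcs on no long path, each arc $uv$ from $U$ to $S$ gives an arc $xv$, and each arc $vu$ from $T$ to $U$ gives an arc $vy$. Let $D_0$ consist of all arcs from $S$ to $\{x,y\}$ and from $\{x,y\}$ to $T$.

A non-empty proper subset not entered by $D_0$ is contained in $S$, or has its complement contained in $T$, or contains $S$ and avoids $T$. In each case at least $k$ arcs of $D^*$ enter it. Colour $D^*$ by Theorem \ref{sch}. Then each colour $c$ contains
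\begin{itemize}
\item an out-forest with roots outside $S$ that has one arc entering each vertex of $S$;
\item an in-forest with roots outside $T$ that has one arc leaving each vertex of $T$;
\item an arc entering $S\cup\{x\}$, which must go from $T$ to $S$.
\end{itemize}
Let $P_c$ be the arc or long path of $D$ corresponding to this last arc, and let it run from $t_c\in T$ to $s_c\in S$. If there are long paths, then $D^*$ has exactly $k$ arcs from $T$ to $S$. So a long path whose arc has colour $c$ is $P_c$.

Let $M$ be the set of vertices that are incident with at least $\theta n$ backward arcs or lie on at least $\theta n$ of the paths $P_c$. Then $|M|\le3\theta n$. In $D$, give colour $c$ to $P_c$ and to the arcs that correspond to the out-forest arcs entering $M\cap S$ and the in-forest arcs leaving $M\cap T$. The colouring of $D^*$ shows that
\begin{equation}\label{inv}
\begin{minipage}{0.85\textwidth}
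every $v\in S$ has at least as many uncoloured in-arcs as there are colours missing from its in-arcs, and dually for the out-arcs of every $v\in T$.
\end{minipage}
\end{equation}
Steps 2--5 preserve (\ref{inv}), because they never repeat a colour on the in-arcs of a vertex of $S$ or on the out-arcs of a vertex of $T$.

At any moment, call a vertex {\bf $c$-free} if it lies outside $M$ and either is in $U$ or meets no arc of colour $c$. Throughout Steps 1--5, each colour has $O(\theta n)$ arcs outside $P_c$. So all but $O(\theta n)$ vertices are $c$-free, and the total number of coloured arcs is $O(\theta n^2)\le\xi n^2/2$.

\head{Step 2: extending the paths.} For each $c$, give colour $c$ to an arc $s_cu_c$, where $u_c\in S$ is $c$-free and has so far been chosen fewer than $2/\beta$ times. The last condition excludes at most $\beta n/2$ vertices. Step 1 colours no arc from $S$ to $S\setminus M$, and a vertex $v$ equals $s_c$ for at most $e(V\setminus S,\{v\})$ colours. So (S2) provides a suitable uncoloured arc. Dually, give colour $c$ to an arc $w_ct_c$ with $w_c\in T$.

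\head{Step 3: the vertices of $M$.} For each $c$ and each $v\in M\setminus V(P_c)$, do the following. If $v\notin S$, give colour $c$ to an arc from a $c$-free vertex to $v$. If $v\notin T$, give colour $c$ to an arc from $v$ to a $c$-free vertex. A vertex of $M\setminus S$ has at most one in-arc of each colour from outside $M$, so (S1) and its dual provide suitable uncoloured arcs.

\head{Step 4: backward arcs.} Give each uncoloured backward arc with both ends outside $M$ a colour that appears at neither end and has been used fewer than $\theta n$ times in this step. The last condition excludes at most $\theta n$ colours. Up to the end of this step, every vertex outside $M$ meets only $O(\theta n)$ coloured arcs, so a colour is always available.

\medskip
A {\bf terminal} of colour $c$ is a vertex outside $M\cup V(P_c)$ that now meets an arc of colour $c$. A terminal is an {\bf entry} if it is not in $S$ or has no in-arc of colour $c$. It is an {\bf exit} if it is not in $T$ or has no out-arc of colour $c$. Note that $w_c$ is an entry and $u_c$ is an exit.

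\head{Claim B.} In colour $c$, every vertex that meets this colour is reachable from an entry and reaches an exit.

\begin{pf}[Proof of Claim B]
By symmetry it suffices to prove the first assertion. The vertices of $P_c$ are reachable from $w_c$, and terminals outside $S$ are entries. Any other vertex outside $S$ that meets colour $c$ lies in $M$, and in Step 3 it received an arc from a $c$-free vertex $u$. If $u\notin S$, then $u$ is a terminal or lies on $P_c$, and we are done. If $u\in S$, then $u$ meets no other arc of colour $c$, so it is an entry.

The arcs of colour $c$ inside $S$ form a forest. This is so after Step 1, and each later arc inside $S$ had an end that did not yet meet colour $c$. Walking backwards from a vertex of $S$, we therefore either leave $S$ or stop at a vertex of $S$ with no in-arc of colour $c$. Such a vertex is in neither $M$ nor $P_c$, so it is an entry.
\end{pf}

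\head{Step 5: connecting the terminals.} For each $c$, give colour $c$ to a $(u_c,v)$-path for every entry $v$, and to a $(v,w_c)$-path for every exit $v$. We choose these paths one at a time. Each is uncoloured and has length at most $6/\xi$, and its internal vertices are $c$-free and meet fewer than $\xi n/2$ coloured arcs. A vertex is an end of only $O(\theta n)$ of the paths. Hence, throughout,
\begin{equation}\label{load}
\mbox{every vertex outside $M$ meets at most $\xi n$ coloured arcs.}
\end{equation}

\head{Claim C.} The paths required in Step 5 exist.

\begin{pf}[Proof of Claim C]
By symmetry consider a $(u_c,v)$-path. Let $B$ be the set of vertices, other than $u_c$ and $v$, that may not be internal. Then $|B|=O(\theta n)\le\xi n/4$. Measure distances from $u_c$ in the digraph of uncoloured arcs with $B$ deleted. For some $i$ with $1\le i\le5/\xi$, the set $N$ of vertices at distance exactly $i$ has size at most $\xi n/4$. Let $X$ be the set of vertices outside $B$ at distance more than $i$, including the unreachable ones.

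Suppose that $v$ has distance more than $i+1$. Then $X\cup B$ contains the tails of all uncoloured arcs entering $v$, so $|X|\ge k-2\xi n$. Every arc entering $X$ is coloured or has its tail in $B\cup N$. Thus $X$ is closed, and by (S3) there are at least $\beta n$ arcs from $u_c$ to $X$. Since $i\ge1$, all of them are coloured, contrary to (\ref{load}).
\end{pf}

By Claim B and Step 5, every vertex that meets colour $c$ is reachable from $u_c$ and reaches $w_c$ in that colour. Also $w_c$ reaches $u_c$ along $P_c$. So the arcs of colour $c$ form a strong digraph $K_c$, and $M\subseteq V(K_c)$.

\head{Claim D.} The uncoloured arcs with head in $L\setminus M$ can be coloured so that, for each $c$, every vertex of $L$ is reachable from $K_c$ in colour $c$.

\begin{pf}[Proof of Claim D]
By Step 4, these arcs have their tails in $L\cup M$. We apply Theorem \ref{edm} on $L\cup M$ with root sets $V(K_c)\cap(L\cup M)$. Each root set contains $M$. So it suffices to show that a non-empty set $X\subseteq L\setminus M$ that misses $\mu$ of the digraphs $K_c$ is entered by at least $\mu$ uncoloured arcs.

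For $|X|=1$ this follows from (\ref{inv}) if $X\subseteq S$, and from (S1) and (\ref{load}) otherwise. If $2\le|X|<k/3$, then at least $2(k-\xi n-k/3)\ge k$ uncoloured arcs enter $X$. Finally, suppose that $|X|\ge k/3$ and that fewer than $k$ uncoloured arcs enter $X$. Then $X$ is closed. If $X$ misses $K_c$, then $u_c\notin X$, and by (S3) and (\ref{load}) there are at least $\beta n/2$ uncoloured arcs from $u_c$ to $X$. A vertex equals $u_c$ for at most $\lceil2/\beta\rceil\le\beta n/2$ colours, so at least $\mu$ uncoloured arcs enter $X$.
\end{pf}

Dually, the uncoloured arcs with tail in $R\setminus M$ can be coloured so that every vertex of $R$ reaches $K_c$ in colour $c$. By Step 4, these two sets of arcs are disjoint. Neither contains an arc from $L\setminus M$ to $R\setminus M$. The uncoloured arcs of this last kind form a bipartite graph of minimum degree at least
\[
1.9k-|M|-\nu n-\theta n-\xi n\ge k .
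\]
By Theorem \ref{kon}, colour them so that every vertex of this graph meets every colour. In colour $c$, every vertex of $L\setminus M$ now has an arc to $R$ and hence reaches $K_c$. Dually, every vertex of $R\setminus M$ is reachable from $K_c$. So every colour class is strong and spanning, which proves Theorem \ref{cutT}. \hfill$\Box$

\section{Concluding remarks}\label{sec:end}

We first show why Theorem \ref{mainC} needs a condition on $m$. A {\bf linear forest} is a union of vertex-disjoint directed paths.

\begin{pro}\label{la}
Let $H$ be a $(k-1)$-regular digraph. Then $D=\overrightarrow{C}_2[H,\overline{K}_1]$ is $k$-arc-strong, and it has a strong $k$-decomposition if and only if $A(H)$ splits into $k$ linear forests. For $k\in\{3,5\}$ there are infinitely many $k$-arc-strong semicomplete compositions with no strong $k$-decomposition.
\end{pro}

\begin{pf}
Let $z$ be the vertex outside $H$. Each vertex of $H$ has $k$ arc-disjoint paths of length at most two to $z$, and as many from $z$. So $D$ is $k$-arc-strong.

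In a strong $k$-decomposition, each vertex of $H$ has exactly one in-arc and one out-arc in each class. A class therefore has no cycle inside $H$ and restricts to a linear forest. Conversely, take a partition of $A(H)$ into $k$ spanning linear forests, allowing paths of length zero. Each vertex starts a path in exactly one forest and ends a path in exactly one. Closing all the paths through $z$ gives a strong $k$-decomposition.

For $k\in\{3,5\}$, the complete digraph of order $k$ does not split into $k$ linear forests \cite{HLBS}. Take $H$ to be any disjoint union of copies of it.
\end{pf}

It is conjectured in \cite{HLBS} that these two complete digraphs are the only obstructions to splitting a $(k-1)$-regular digraph into $k$ linear forests. A characterization covering $m\le k/2$ would have to decide this conjecture.

Three further questions remain. First, we do not know whether $10^5k^4$ in Theorem \ref{mainC}(b) can be replaced by a linear bound. Second, we do not know whether a threshold independent of $k$, as in Theorem \ref{mainT}, exists when 2-cycles or large parts are allowed. For semicomplete digraphs, only the analogue of Theorem \ref{cutT} is missing. Third, our proofs do not list the small exceptions, as Theorem \ref{BGY} does for $k=2$. In particular, Conjecture \ref{conjT} is left open for finitely many tournaments, and these include the open cases of Kelly's conjecture.

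\end{document}
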